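\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\def \R {\mathbb{R}}
\def \de {\partial}
\def \e {\varepsilon}
\def \LL {\mathcal{L}}
\def \BB {\mathcal{B}}
\def \XX {\mathcal{X}}
\def \CC {\mathcal{C}}
\def \Oo {\mathcal{O}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Extremal solutions of mixed local-nonlocal problems]
{Boundedness of extremal solutions for mixed local-nonlocal problems up to dimension nine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B65, 35B35, 35J61, 35R11}
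\keywords{Mixed local-nonlocal operators, fractional Laplacian, extremal solutions, stable solutions}

\begin{abstract}
We show that the extremal solution of $-\Delta u+\e(-\Delta)^su=\lambda f(u)$ is bounded in dimension $n\leq 9$, for all $s\in(0,1)$ and $\e\geq0$, all positive, nondecreasing, convex and superlinear $f$, and all bounded $C^1$ domains. The statement fails for every $n\geq 10$. This answers Brezis' question for mixed operators, extending the theorem of \cite{CFRS}. The same proof reaches dimension nine for the fractional Laplacian with $s$ close to $1$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Given a bounded domain $\Omega\subset\R^n$ of class $C^1$, with $n\geq2$, we study the Gelfand-type problem
\begin{equation}\tag{$\mathrm{P}$}\label{eq:P}
\left\{\begin{array}{rl}
\LL u=\lambda f(u) & \text{in }\Omega,\\
u\geq 0 & \text{in }\Omega,\\
u=0 & \text{in }\R^n\setminus\Omega,
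\end{array}\right.
\end{equation}
where $\lambda>0$ and
$$\LL=-\Delta+\e(-\Delta)^s,\qquad s\in(0,1),\quad \e\geq0.$$
We write \eqref{eq:P}$_\lambda$ when the value of $\lambda$ matters. The nonlinearity satisfies
\begin{equation}\label{eq:f}
f\in C^1([0,\infty))\text{ is nondecreasing and convex},\quad f(0)>0,\quad
\lim_{t\to+\infty}\frac{f(t)}{t}=+\infty.
\end{equation}
There is a threshold $\lambda^*\in(0,\infty)$ such that \eqref{eq:P}$_\lambda$ has a minimal bounded solution $u_\lambda$ for $\lambda<\lambda^*$, and no bounded solution for $\lambda>\lambda^*$; see Section \ref{sec:prel}. The increasing limit
$$u^*:=\lim_{\lambda\uparrow\lambda^*}u_\lambda$$
is called the \emph{extremal solution}.
\medskip

For $\e=0$ the subject has a long history. Joseph and Lundgren \cite{JL} found that, for $f(t)=e^t$ in a ball, $u^*$ is bounded exactly when $n\leq9$. Crandall and Rabinowitz \cite{CR} treated exponential and power nonlinearities in smooth domains. Brezis and V\'azquez \cite{BrVa} and Brezis \cite{Brezis} then raised the following question.
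\begin{center}
{\it In which dimensions is $u^*$ bounded for every domain and every $f$ as in \eqref{eq:f}?}
\end{center}
Boundedness was proved for $n\leq3$ by Nedev \cite{Nedev}, and for $n=4$ by Cabr\'e \cite{Cabre4} (in convex domains) and Villegas \cite{Villegas}. The optimal range $n\leq9$ was reached by Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} in $C^3$ domains. A quantitative proof is in \cite{CabreQ}, and Erneta \cite{Erneta} extended the result to $C^{1,1}$ domains.
\medskip

For $\e>0$, the operator $\LL$ describes a diffusion with jumps; we refer to \cite{BDVV,DFM} for its regularity theory. Thresholds of solvability for mixed problems with specific nonlinearities are studied, for instance, in \cite{BiVe,DP}. We are not aware of an answer to the above question for these operators. For the purely nonlocal operator $(-\Delta)^s$, the results closest to ours are the following.
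\begin{itemize}
\item In \cite{RS}, Ros-Oton and Serra prove that $u^*$ is bounded in smooth domains if $n<4s$. They reach $n<10s$ under the extra assumption that $ff''/(f')^2$ has a limit at infinity.
\vspace*{0.1cm}

\item In \cite{RosOton}, Ros-Oton treats $f(t)=e^t$ in domains with suitable symmetry and convexity properties. He obtains boundedness whenever the singular solution $\log|x|^{-2s}$ is unstable. For $s$ close to $1$, this means $n\leq9$.
\vspace*{0.1cm}

\item In \cite{Sanz}, Sanz-Perela allows a general $f$, when $\Omega$ is a ball and $2\leq n<2(s+2+\sqrt{2(s+1)})$.
\vspace*{0.1cm}

\item In \cite{CS}, Cabr\'e and Sanz-Perela prove an interior H\"older estimate for general convex nonlinearities, when $s=1/2$ and $n\leq4$.
\end{itemize}
\medskip

Our first theorem settles the question for mixed operators.

\begin{theorem}\label{thm:main}
Let $\LL=-\Delta+\e(-\Delta)^s$, with $s\in(0,1)$ and $\e\geq0$.
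\begin{itemize}
\item[a)] Let $2\leq n\leq9$, let $\Omega\subset\R^n$ be a bounded $C^1$ domain, and let $f$ satisfy \eqref{eq:f}. Then $u^*$ is a bounded weak solution of \eqref{eq:P}$_{\lambda^*}$. Moreover, $u^*\in C^{0,\alpha}(\R^n)$ for some $\alpha=\alpha(n)>0$.
\item[b)] Let $n\geq10$ and $f(t)=e^t$. If $\Omega$ is a ball of sufficiently small radius, then $u^*$ is unbounded.
\end{itemize}
\end{theorem}

The starting point of the proof is an idea of Biagi and Vecchi \cite{BiVe}. In their study of a singular critical problem, they overcome the lack of scale invariance of $\LL$ by tying a length scale to the coefficient of $(-\Delta)^s$, so that the nonlocal term becomes negligible at that scale. They then import information from the purely local problem, through estimates which are uniform in this coefficient. We follow the same principle, with $\e$ fixed and the scale free: at scale $r$, the effective coefficient is $\e r^{2-2s}$.

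The difficulty is that the estimates must also be uniform in the nonlinearity, which changes with the scale. Rather than differentiating the equation as in \cite{CFRS}, we use two observations. The first is that the short-range part of $\LL$ is a multiple of $u\mapsto-\Delta(\kappa*u)$, for a \emph{probability measure} $\kappa$. Hence $\kappa*u$ almost solves a local equation, and the stability inequality for $\LL$ yields one for $-\Delta$ with no loss in the leading constant (Lemma \ref{lem:reduction}). The second is that such an approximate solution is close to an exact stable solution of the local equation with the same nonlinearity (Proposition \ref{prop:comparison}). The estimate of \cite{CFRS} applies to the latter, and an absorption argument transfers it to $u$.

The operator $(-\Delta)^s$ admits the same reduction at every scale, with effective coefficient of order $1-s$. This gives our second result.

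\begin{theorem}\label{thm:main2}
Let $2\leq n\leq9$. There exists $s_0=s_0(n)\in(0,1)$ with the following property. If $s\in[s_0,1)$, if $\Omega\subset\R^n$ is a bounded $C^1$ domain and if $f$ satisfies \eqref{eq:f}, then the extremal solution of \eqref{eq:P} with $\LL=(-\Delta)^s$ is bounded and belongs to $C^{0,\alpha}(\R^n)$.
\end{theorem}

For these values of $s$, the condition $n<4s$ of \cite{RS} gives at most $n\leq3$, while $n\leq9$ is the whole range suggested by the singular solution. We do not compute $s_0$, and we claim nothing about the purely fractional problem with $s<s_0$. Our counterexample in dimension $n\geq10$ concerns only the operators of Theorem \ref{thm:main}.

Since the boundary is never straightened, no bound on its curvature is needed. The case $\e=0$ of Theorem \ref{thm:main} therefore weakens the hypotheses on the domain made in \cite{CFRS,Erneta}.

\begin{corollary}
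Let $2\leq n\leq9$ and let $f$ satisfy \eqref{eq:f}. In every bounded $C^1$ domain, the extremal solution of the Dirichlet problem for $-\Delta u=\lambda f(u)$ is bounded.
\end{corollary}

Section \ref{sec:prel} fixes the setting and states the known results that we use. Section \ref{sec:aux} contains the reduction to a local equation and the comparison estimate. Theorems \ref{thm:main}-a) and \ref{thm:main2} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:main}-b) in Section \ref{sec:singular}.

\section{Preliminaries}\label{sec:prel}

We write $B_r=B_r(0)$ and $B_r^+=B_r\cap\{x_n>0\}$. The symbol $[u]_\alpha$ stands for the H\"older seminorm of exponent $\alpha$ on the whole of $\R^n$.
\medskip

\noindent\textbf{i) The operator and the space $\XX(\Oo)$.}
We set
$$(-\Delta)^su(x)=C_{n,s}\,\mathrm{P.V.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,$$
with $C_{n,s}$ chosen so that the Fourier symbol is $|\xi|^{2s}$. To treat both theorems at once, we let $\LL=-a\Delta+\e(-\Delta)^s$ and distinguish two cases:
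$$\text{(M)}\quad a=1,\ \e\geq0;\qquad\qquad\text{(F)}\quad a=0,\ \e=1.$$
The bilinear form of $\LL$ is
$$\BB(u,v)=a\int_{\R^n}\nabla u\cdot\nabla v\,dx+\frac{\e\,C_{n,s}}{2}
\iint_{\R^{2n}}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy.$$
It is defined on the space $\mathcal H$, where $\mathcal H=H^1(\R^n)$ in case (M) and $\mathcal H=H^s(\R^n)$ in case (F).

Throughout, $\Oo$ is a bounded open set with Lipschitz boundary, and
$$\XX(\Oo)=\{u\in\mathcal H:\ u=0\text{ a.e.\ in }\R^n\setminus\Oo\}.$$
This is a Hilbert space with scalar product $\BB$. It contains $C_0^\infty(\Oo)$ as a dense subspace and embeds compactly in $L^2(\Oo)$. The inequality
\begin{equation}\label{eq:plus}
\BB(u_+,u_+)\leq\BB(u,u_+),\qquad u\in\mathcal H,
\end{equation}
gives the weak maximum principle. By the usual De Giorgi iteration, a solution $u\in\XX(\Oo)$ of $\LL u=Vu+h$ with $V,h\in L^\infty(\Oo)$ is bounded.

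We need H\"older regularity only in smooth sets, and only in qualitative form. The next statement is \cite[Proposition 1.1]{RS0} in case (F). In case (M) it is contained in \cite{DFM} for $\e>0$, and it is classical for $\e=0$.

\begin{theorem}\label{thm:linear}
Assume that $\de\Oo$ is smooth, and let $u\in\XX(\Oo)$ solve $\LL u=h$ with $h\in L^\infty(\Oo)$. Then $u\in C^{0,\gamma}(\R^n)$ for every $\gamma<1$ in case {\rm(M)}, and for $\gamma=s$ in case {\rm(F)}.
\end{theorem}

\noindent\textbf{ii) Stable and minimal solutions.}
Let $\CC$ be the class of all nonnegative, nondecreasing and convex functions $g\in C^1(\R)$. A function $f$ as in \eqref{eq:f} belongs to $\CC$ once we set $f(t)=f(0)\exp(f'(0)t/f(0))$ for $t<0$.

\begin{definition}
Let $g\in\CC$. A \emph{bounded weak solution} of
\begin{equation}\label{eq:g}
\LL u=g(u)\ \text{ in }\Oo,\qquad u=0\ \text{ in }\R^n\setminus\Oo,
\end{equation}
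is a function $u\in\XX(\Oo)\cap L^\infty(\R^n)$ such that $\BB(u,\xi)=\int g(u)\xi\,dx$ for all $\xi\in\XX(\Oo)$. It is \emph{stable} if
\begin{equation}\label{eq:stable}
\int_\Oo g'(u)\xi^2\,dx\leq\BB(\xi,\xi)\qquad\text{for all }\xi\in\XX(\Oo).
\end{equation}
A \emph{bounded supersolution} is a nonnegative function $\overline u\in\mathcal H\cap L^\infty(\R^n)$ such that $\BB(\overline u,\xi)\geq\int g(\overline u)\xi\,dx$ for all nonnegative $\xi\in\XX(\Oo)$.
\end{definition}

Solutions are nonnegative, by the maximum principle. The following lemma is standard.

\begin{lemma}\label{lem:minimal}
If \eqref{eq:g} has a bounded supersolution, then it has a bounded weak solution $u$ which lies below every bounded supersolution. This minimal solution is stable.
\end{lemma}

\begin{proof}
Let $w_0=0$, and let $w_{k+1}\in\XX(\Oo)$ solve $\LL w_{k+1}=g(w_k)$. By the maximum principle, the sequence is nondecreasing and lies below every bounded supersolution. It is therefore bounded in $\XX(\Oo)$, and its limit $u$ is the minimal solution.

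Suppose that the first eigenvalue $\mu_1$ of $\LL-g'(u)$ in $\XX(\Oo)$ is negative. Let $\varphi\geq0$ be a corresponding eigenfunction. Since $\varphi$ is bounded and $g\in C^1$, for small $t>0$ we have
$$\LL(u-t\varphi)=g(u)-tg'(u)\varphi+t|\mu_1|\varphi\geq g(u-t\varphi)\geq0.$$
Hence $u-t\varphi$ is nonnegative and is a bounded supersolution. This contradicts the minimality of $u$.
\end{proof}

Let $\lambda^*$ be the supremum of the $\lambda>0$ for which \eqref{eq:P}$_\lambda$ has a bounded weak solution. The solution of $\LL w=1$ in $\XX(\Omega)$ is a bounded supersolution for small $\lambda$, so $\lambda^*>0$. By \eqref{eq:f}, there is $c>0$ with $f(t)\geq ct$ for $t\geq0$. Testing \eqref{eq:P}$_\lambda$ with a nonnegative first eigenfunction of $\LL$ then gives $\lambda^*<\infty$.

A solution of \eqref{eq:P}$_{\lambda'}$ is a supersolution of \eqref{eq:P}$_\lambda$ when $\lambda<\lambda'$. Thus Lemma \ref{lem:minimal} provides the minimal solutions $u_\lambda$ for all $\lambda\in(0,\lambda^*)$, and they are nondecreasing in $\lambda$. If $u^*$ is bounded, then the functions $u_\lambda$ are bounded in $\XX(\Omega)$, and $u^*$ is a bounded weak solution of \eqref{eq:P}$_{\lambda^*}$.
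\medskip

\noindent\textbf{iii) The local estimate.}
The restriction $n\leq9$ enters only through the following result; see \cite[Theorems 1.2 and 6.1]{CFRS}, and also \cite{CabreQ}.

\begin{theorem}[Cabr\'e, Figalli, Ros-Oton and Serra]\label{thm:CFRS}
Let $n\leq9$, let $g\in\CC$, and let $D=B_1$ or $D=B_1^+$. Let $v\in C(\overline D)\cap C^2(D)$ be a nonnegative solution of $-\Delta v=g(v)$ in $D$ such that
$$\int_Dg'(v)\xi^2\,dx\leq\int_D|\nabla\xi|^2\,dx\qquad\text{for all }\xi\in C_0^\infty(D).$$
If $D=B_1^+$, assume also that $v=0$ on $\de D\cap\{x_n=0\}$. Then
$$\|v\|_{C^{0,\alpha_0}(\overline D\cap B_{1/2})}\leq C\|v\|_{L^1(D)},$$
where $\alpha_0\in(0,1)$ and $C>0$ depend only on $n$.
\end{theorem}

In Sections \ref{sec:aux} and \ref{sec:proof} we assume $2\leq n\leq9$, and we fix
$$\alpha:=\alpha_0/2\in(0,1/2).$$

\noindent\textbf{iv) Flat boundaries.}
We say that $\Oo$ is \emph{$(\tau,r_0)$-flat} if, for all $z\in\de\Oo$ and $0<r\leq r_0$, there is a unit vector $\nu$ such that
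\begin{align*}
\{x\in B_r(z):\ (x-z)\cdot\nu>\tau r\}&\subset\Oo,\\
\{x\in B_r(z):\ (x-z)\cdot\nu<-\tau r\}&\subset\R^n\setminus\Oo.
\end{align*}

\begin{lemma}\label{lem:exhaustion}
Let $\Omega$ be a bounded $C^1$ domain and let $\tau>0$. Then $\Omega$ is the union of an increasing sequence of smooth open sets $\Omega_j$ which are $(\tau,r_0)$-flat, with $r_0>0$ independent of $j$.
\end{lemma}

\begin{proof}
Write $\Omega=\{\varrho>0\}$, where $\varrho\in C^1(\R^n)\cap C^\infty(\Omega)$ and $\nabla\varrho\neq0$ on $\de\Omega$. One may take a regularized distance \cite{Lieberman}. Set $\Omega_j=\{\varrho>1/j\}$. For large $j$ we have $|\nabla\varrho|\geq c>0$ on $\{\varrho=1/j\}$, so $\Omega_j$ is smooth. Since $\nabla\varrho$ is uniformly continuous on bounded sets, there is $r_0>0$ such that
$$|\varrho(x)-\varrho(z)-\nabla\varrho(z)\cdot(x-z)|\leq c\tau r
\qquad\text{if }z\in\overline\Omega\text{ and }|x-z|<r\leq r_0.$$
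The two inclusions follow, with $\nu=\nabla\varrho(z)/|\nabla\varrho(z)|$.
\end{proof}

\section{Some auxiliary results}\label{sec:aux}

The two parts of this section are linked by the following notion, in which no nonlocal operator appears.

\begin{definition}\label{def:delta}
Let $G\subset\R^n$ be a bounded open set and let $\delta\in(0,1]$. A function $u:\R^n\to[0,\infty)$ is \emph{$\delta$-stable in $G$} if $[u]_\alpha\leq1$ and there exist $g\in\CC$ and $U\in C(\R^n)$ such that
\begin{itemize}
\item[a)] $|U-u|\leq\delta$ in $\R^n$;
\item[b)] $-\delta\leq\Delta U+g(u)\leq\delta$ in $G$, in the sense of distributions;
\item[c)] for every $\xi\in C_0^\infty(G)$, and hence for every $\xi\in H^1_0(G)$,
$$\int_Gg'(u)\xi^2\,dx\leq\int_G\big(|\nabla\xi|^2+\delta\,\xi^2\big)\,dx.$$
\end{itemize}
\end{definition}

This property is invariant under rotations and passes to open subsets of $G$.
\medskip

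\noindent\textbf{i) Reduction to a local equation.}
At small scales, stable solutions of \eqref{eq:g} are $\delta$-stable.

\begin{lemma}\label{lem:reduction}
For every $\delta\in(0,1]$ there is $s_0=s_0(n,\delta)\in[1/2,1)$ with the following property. Assume either {\rm(M)}, or {\rm(F)} with $s\geq s_0$, and let $d>0$. Then there is $r_1=r_1(n,s,\e,\delta,d)>0$ such that the following holds.

Let $\operatorname{diam}\Oo\leq d$ and $g\in\CC$, and let $u$ be a stable bounded weak solution of \eqref{eq:g} with $M:=[u]_\alpha\in(0,\infty)$. Then, for all $x_0\in\R^n$ and $0<r\leq r_1$, the function
\begin{equation}\label{eq:rescaled}
\tilde u(x)=\frac{u(x_0+rx)}{Mr^\alpha}
\end{equation}
is $\delta$-stable in $(\Oo-x_0)/r$.
\end{lemma}

\begin{proof}
\textsc{Step 1: splitting the operator.}
Set $b=\e\,C_{n,s}|\de B_1|$ and $dm(t)=b\,t^{-1-2s}\,dt$. For $\xi\in C_0^\infty(\R^n)$, polar coordinates give
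$$\e(-\Delta)^s\xi(x)=\int_0^\infty\Big(\xi(x)-\fint_{\de B_t(x)}\xi\Big)\,dm(t).$$
By the divergence theorem,
$$\fint_{\de B_t(x)}\xi-\xi(x)=\int_0^t\frac{\rho}{n}\Big(\fint_{B_\rho(x)}\Delta\xi\Big)\,d\rho
=\frac{t^2}{2n}\,(\pi_t*\Delta\xi)(x),$$
where $\pi_t$ is a radial probability measure supported in $\overline B_t$. Let $\pi_0$ be the Dirac mass at the origin, and define
$$A_r=a+\frac1{2n}\int_0^rt^2\,dm(t),\qquad
\kappa_r=\frac1{A_r}\Big(a\,\pi_0+\frac1{2n}\int_0^rt^2\pi_t\,dm(t)\Big).$$
Then $\kappa_r$ is a radial probability measure, and
\begin{equation}\label{eq:split}
\LL\xi=-A_r\,\Delta(\kappa_r*\xi)+T_r\xi,\qquad
T_r\xi(x):=\int_r^\infty\Big(\xi(x)-\fint_{\de B_t(x)}\xi\Big)\,dm(t).
\end{equation}
Both operators in this decomposition are symmetric, and $\BB(u,\xi)=\int u\,\LL\xi\,dx$. Therefore
\begin{equation}\label{eq:localeq}
-A_r\,\Delta(\kappa_r*u)=g(u)-T_ru\qquad\text{in }\mathcal D'(\Oo).
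\end{equation}
By Young's inequality for convolutions, \eqref{eq:split} also gives
\begin{equation}\label{eq:form}
\begin{split}
\BB(\xi,\xi)&=A_r\int(\kappa_r*\nabla\xi)\cdot\nabla\xi\,dx+\int\xi\,T_r\xi\,dx\\
&\leq A_r\int|\nabla\xi|^2\,dx+2\,m((r,\infty))\int\xi^2\,dx.
\end{split}
\end{equation}

\textsc{Step 2: rescaling.}
Clearly $\tilde u\geq0$ and $[\tilde u]_\alpha=1$. Define
$$\tilde U(x)=\frac{(\kappa_r*u)(x_0+rx)}{Mr^\alpha},\qquad
\tilde g(t)=\frac{r^{2-\alpha}}{MA_r}\,g(Mr^\alpha t).$$
Then $\tilde g\in\CC$ and $\tilde g'(\tilde u(x))=r^2A_r^{-1}g'(u(x_0+rx))$. Since $0\leq u\leq Md^\alpha$, we have
$$|u(x)-u(y)|\leq M\min\{|x-y|,d\}^\alpha\qquad\text{for all }x,y\in\R^n.$$
We combine this bound with \eqref{eq:localeq}, \eqref{eq:form} and \eqref{eq:stable}. It follows that $\tilde u,\tilde U,\tilde g$ satisfy conditions a), b), c) of Definition \ref{def:delta}, with $\delta$ replaced respectively by
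\begin{gather*}
\delta_1=\frac{r^{-\alpha}}{2nA_r}\int_0^rt^{2+\alpha}\,dm(t),\qquad
\delta_2=\frac{r^{2-\alpha}}{A_r}\int_r^\infty\min\{t,d\}^\alpha\,dm(t),\\
\delta_3=\frac{2r^2}{A_r}\int_r^\infty dm(t).
\end{gather*}

\textsc{Step 3: the errors are small.}
In case (M) we have $A_r\geq1$. Let $r\leq d$, and move the powers of $r$ under the integral signs. Each integrand is then bounded by $\min\{t,d\}^2$, which is $m$-integrable. By dominated convergence, $\delta_1,\delta_2,\delta_3\to0$ as $r\to0$. This determines $r_1$.

In case (F) we have $b\,r^{2-2s}/A_r=4n(1-s)$ for every $r>0$. If $s\geq1/2$, then $2s-\alpha\geq1/2$, and so
$$\delta_1\leq\frac{2(1-s)}{\alpha},\qquad
\delta_2\leq\frac{4n(1-s)}{2s-\alpha}\leq8n(1-s),\qquad
\delta_3=\frac{4n(1-s)}{s}\leq8n(1-s).$$
This determines $s_0$, and we may take $r_1=1$.
\end{proof}

\noindent\textbf{ii) Comparison with stable solutions of the local equation.}
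We consider an interior and a boundary situation:
\begin{itemize}
\item[(I)] $u$ is $\delta$-stable in $G=B_2$. In this case we set $D=B_1$.
\item[(B)] $u$ is $\delta$-stable in $G=B_2^+$, and $u\leq\delta$ in $B_2\cap\{x_n\leq0\}$. In this case we set $D=B_1^+$.
\end{itemize}
Fix $\zeta\in C_0^\infty(B_2)$ with $0\leq\zeta\leq1$ and $\zeta=1$ in $B_1$, and put
$$\eta=\zeta\ \text{ in case (I)},\qquad\eta=(x_n)_+\,\zeta\ \text{ in case (B)}.$$
In both cases $\eta$ is a nonnegative function in $H_0^1(G)$ which is \emph{harmonic in $D$}. In the rest of this section, $g$ and $U$ are as in Definition \ref{def:delta}, and $C$ denotes constants depending only on $n$.

\begin{proposition}\label{prop:comparison}
There is $C_0=C_0(n)$ such that, in both cases {\rm(I)} and {\rm(B)}, there exists $v\in C(\overline D)$ satisfying
\begin{gather}
|v(x)-v(y)|\leq C_0|x-y|^{2\alpha}\qquad\text{for all }x,y\in\overline D\cap B_{1/2},\label{eq:vHolder}\\
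\int_D|u-v|\,dx\leq C_0(1+K)\sqrt\delta,\qquad\text{where }K:=\int_Dg'(u)\,dx.\label{eq:close}
\end{gather}
\end{proposition}

\begin{proof}
\textsc{Step 1: construction of $v$.}
Set
$$\psi=(u-\delta)_+-3\delta,\qquad\overline v=U-\delta-\frac{\delta}{2n}|x|^2.$$
Since $u\geq0$, conditions a) and b) give
\begin{equation}\label{eq:order}
u-4\delta\leq\psi\leq u-3\delta\leq\overline v\leq u\ \text{ in }\overline D,\qquad
-\Delta\overline v\geq g(u)\geq g(\overline v)\ \text{ in }D.
\end{equation}
Thus $\overline v$ is a continuous supersolution of
\begin{equation}\label{eq:v}
-\Delta v=g(v)\ \text{ in }D,\qquad v=\psi\ \text{ on }\de D.
\end{equation}
Let $v_0$ be the harmonic function in $D$ with boundary values $\psi$. Let $v_{k+1}$ solve $-\Delta v_{k+1}=g(v_k)$ with the same boundary values. The sequence $v_k$ is nondecreasing, and it lies below every supersolution of \eqref{eq:v} which is continuous in $\overline D$. In particular, the right-hand sides $g(v_k)$ are uniformly bounded. Hence $v_k$ converges uniformly to a solution $v\in C(\overline D)\cap C^2(D)$ of \eqref{eq:v}, and $v\leq\overline v\leq u$.

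This solution is stable. Otherwise, let $\varphi>0$ be the first Dirichlet eigenfunction of $-\Delta-g'(v)$ in $D$. The computation in Lemma \ref{lem:minimal} shows that $v-t\varphi$ is a supersolution of \eqref{eq:v} for small $t>0$, which is impossible.

Let $c=\min_{\overline D}\psi$. We have $v\geq v_0\geq c$, and the oscillation of $u$ in $\overline D$ is at most $2$. By \eqref{eq:order},
\begin{equation}\label{eq:six}
0\leq v-c\leq u-c\leq6\qquad\text{in }\overline D.
\end{equation}
In case (B) we have $\psi=-3\delta=c$ on $\de D\cap\{x_n=0\}$. So, in both cases, Theorem \ref{thm:CFRS} applies to $v-c$, with nonlinearity $g(\cdot+c)$. This proves \eqref{eq:vHolder}.
\medskip

\textsc{Step 2: the equation for the difference.}
Put $V=g'(u)\geq0$ and $F=g(u)-g(v)$. Since $v\leq u$ and $g\in\CC$, we have $0\leq F\leq V(u-v)$. Let $w\in H_0^1(D)\cap C(\overline D)$ solve
$$-\Delta w=F\quad\text{in }D,$$
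and extend it by zero outside $D$. The function $h=U-v-w$ satisfies $|\Delta h|\leq\delta$ in $D$, and $|h|=|U-\psi|\leq5\delta$ on $\de D$. By the maximum principle, $|h|\leq6\delta$ in $D$. Recalling \eqref{eq:six}, we obtain
\begin{equation}\label{eq:w}
|u-v-w|\leq7\delta,\qquad0\leq w\leq13,\qquad F\leq V(w+7\delta)\qquad\text{in }D.
\end{equation}
In particular,
\begin{equation}\label{eq:energy}
\int_D|\nabla w|^2\,dx=\int_DFw\,dx\leq\int_DVw^2\,dx+91K\delta.
\end{equation}

\textsc{Step 3: stability in the larger set $G$.}
We use condition c) with
$$\xi=w+\sqrt\delta\,\eta\in H_0^1(G).$$
Since $\eta$ is harmonic in $D$ and $w\in H_0^1(D)$, we have $\int\nabla w\cdot\nabla\eta\,dx=0$. Moreover, $|\xi|\leq C$. Hence
$$\int_DVw^2\,dx+2\sqrt\delta\int_DVw\eta\,dx\leq\int_GV\xi^2\,dx
\leq\int_D|\nabla w|^2\,dx+C\delta.$$
Combining this with \eqref{eq:energy}, we get $\int_DVw\eta\,dx\leq C(1+K)\sqrt\delta$. As $\eta\leq1$ in $D$, the last inequality in \eqref{eq:w} gives
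$$\int_DF\eta\,dx\leq C(1+K)\sqrt\delta.$$

Finally, let $\phi\in H_0^1(D)$ solve $-\Delta\phi=1$. In case (I) we have $\phi\leq1$. In case (B), the maximum principle gives $\phi\leq x_n(1-x_n)/2$. In both cases $\phi\leq\eta$ in $D$, and so
$$\int_Dw\,dx=\int_DF\phi\,dx\leq\int_DF\eta\,dx\leq C(1+K)\sqrt\delta.$$
Together with the first inequality in \eqref{eq:w}, this proves \eqref{eq:close}.
\end{proof}

The number $K$ is the only trace of $g$ left in these estimates. The next result removes it.

\begin{corollary}\label{cor:osc}
For every $\sigma\in(0,1)$ there is $\delta=\delta(n,\sigma)\in(0,1]$ such that, in both cases {\rm(I)} and {\rm(B)},
\begin{equation}\label{eq:osc}
|u(x)-u(y)|\leq C_0|x-y|^{2\alpha}+\sigma\qquad\text{for all }x,y\in B_{1/4}.
\end{equation}
\end{corollary}

\begin{proof}
Let $\delta\leq\sigma/4$ and $\rho=(\sigma/4)^{1/\alpha}\leq1/16$. Since $u\geq0$, we may assume that $u(p)>\sigma$ at some point $p\in B_{1/4}$; otherwise \eqref{eq:osc} is trivial. We claim that
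\begin{equation}\label{eq:K}
K\leq C\rho^{-2}.
\end{equation}
Condition c) with $\xi=\eta$ gives $\int_Dg'(u)\eta^2\,dx\leq C$. This proves \eqref{eq:K} in case (I). In case (B), it bounds the integral of $g'(u)$ over $D\cap\{x_n>\rho\}$ by $C\rho^{-2}$.

It remains to consider the strip $D\cap\{x_n\leq\rho\}$. In $B_\rho(p)$ we have $u>3\sigma/4>\delta$, so this ball is contained in $B_2^+$. We use its first Dirichlet eigenfunction in c). Since $g'$ is nondecreasing, we obtain $g'(\sigma/2)\leq C\rho^{-2}$. In the strip we have $u\leq\delta+\rho^\alpha\leq\sigma/2$, and hence $g'(u)\leq C\rho^{-2}$. This proves \eqref{eq:K}.

Let $v$ be given by Proposition \ref{prop:comparison}. In $\overline D\cap B_{1/2}$, the function $u-v$ is $\alpha$-H\"older continuous with constant $1+C_0$. Let $x\in\overline D\cap B_{1/4}$ and $0<t\leq1/4$. Averaging over $D\cap B_t(x)$ and using \eqref{eq:close} and \eqref{eq:K}, we get
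$$|u(x)-v(x)|\leq(1+C_0)t^\alpha+Ct^{-n}\rho^{-2}\sqrt\delta.$$
We choose first $t$ and then $\delta$ so that the right-hand side is at most $\sigma/4$. By \eqref{eq:vHolder}, inequality \eqref{eq:osc} then holds in $\overline D\cap B_{1/4}$, with $\sigma/2$ in place of $\sigma$. This settles case (I).

In case (B), replace $x,y\in B_{1/4}$ by their projections onto $\{x_n\geq0\}$. This does not increase their distance, and it changes each of the two values of $u$ by at most $\delta\leq\sigma/4$. So \eqref{eq:osc} holds in this case as well.
\end{proof}

\section{Proof of Theorems \ref{thm:main}-a) and \ref{thm:main2}}\label{sec:proof}

We fix the following constants, in this order. All of them depend only on $n$.
\begin{itemize}
\item $\theta\in(0,1/32]$ is such that $C_0\theta^\alpha\leq1/4$, and $\sigma=\theta^{2\alpha}/4$.
\item $\delta=\delta(n,\sigma)$ is given by Corollary \ref{cor:osc}.
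\item $\tau\in(0,1/32]$ is such that $(9\tau)^\alpha\leq\delta$.
\item $s_0=s_0(n,\delta)$ is given by Lemma \ref{lem:reduction}.
\end{itemize}
In this section we assume either (M), or (F) with $s\geq s_0$. Both theorems rest on an a priori estimate which does not depend on the nonlinearity.

\begin{proposition}\label{prop:apriori}
Let $\Oo$ be $(\tau,r_0)$-flat, with $\operatorname{diam}\Oo\leq d$. Let $g\in\CC$, and let $u\in C^{0,\alpha}(\R^n)$ be a stable bounded weak solution of \eqref{eq:g}. Then
\begin{equation}\label{eq:apriori}
\|u\|_{C^{0,\alpha}(\R^n)}\leq C_1\|u\|_{L^1(\Oo)}.
\end{equation}
Moreover, $u\geq\frac12\|u\|_{L^\infty(\R^n)}$ in some ball of radius $\rho_0$. The constants $C_1,\rho_0>0$ depend only on $n,s,\e,r_0$ and $d$.
\end{proposition}

\begin{proof}
We may assume $M:=[u]_\alpha>0$. Let $r_1$ be as in Lemma \ref{lem:reduction}, and set $\ell_0=\theta^2\min\{r_1,r_0/4\}$. We claim that
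\begin{equation}\label{eq:half}
|u(x)-u(y)|\leq\frac M2\,\ell^\alpha\qquad\text{whenever }0<\ell:=|x-y|\leq\ell_0.
\end{equation}
Since $u=0$ outside $\Oo$, we may suppose that $x\in\Oo$. We shall choose a centre $x_0$ and a radius $r\leq r_1$, and consider the function $\tilde u$ in \eqref{eq:rescaled}. We write $\tilde x=(x-x_0)/r$ and $\tilde y=(y-x_0)/r$.
\medskip

\textsc{Case A)} $\operatorname{dist}(x,\de\Oo)\geq2\ell/\theta$. Take $x_0=x$ and $r=\ell/\theta$. By Lemma \ref{lem:reduction}, $\tilde u$ is in situation (I). Moreover, $\tilde x=0$ and $|\tilde y|=\theta<1/4$.
\medskip

\textsc{Case B)} There is $z\in\de\Oo$ with $|x-z|<2\ell/\theta$. Take $r=\ell/\theta^2$. Let $\nu$ be the vector given by the flatness condition in $B_{4r}(z)$. After a rotation, $\nu=e_n$. Set $x_0=z+4\tau re_n$, so that $B_{3r}(x_0)\subset B_{4r}(z)$. Then
$$B_3^+\subset(\Oo-x_0)/r,\qquad\tilde u=0\ \text{ in }B_3\cap\{x_n<-8\tau\}.$$
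If $p\in B_2$ and $p_n\leq0$, then $\tilde u(p-9\tau e_n)=0$, and so $\tilde u(p)\leq(9\tau)^\alpha\leq\delta$. By Lemma \ref{lem:reduction}, $\tilde u$ is in situation (B). Moreover, $|\tilde x|,|\tilde y|\leq3\theta+4\tau<1/4$.
\medskip

In both cases $t:=|\tilde x-\tilde y|=\ell/r$ lies in $[\theta^2,\theta]$. Corollary \ref{cor:osc} gives
$$|u(x)-u(y)|\leq Mr^\alpha\big(C_0t^{2\alpha}+\sigma\big)
=M\ell^\alpha\big(C_0t^\alpha+\sigma t^{-\alpha}\big)\leq\frac M2\,\ell^\alpha,$$
which is \eqref{eq:half}.

For $|x-y|>\ell_0$ we simply use $|u(x)-u(y)|\leq\|u\|_{L^\infty}$. It follows that $M\leq\max\{M/2,\ell_0^{-\alpha}\|u\|_{L^\infty}\}$. Since $M$ is positive and finite,
$$M\leq\ell_0^{-\alpha}\|u\|_{L^\infty}.$$
Hence $u\geq\frac12\|u\|_{L^\infty}$ in the ball of radius $\rho_0=2^{-1/\alpha}\ell_0$ centred at a maximum point of $u$. This yields $\|u\|_{L^\infty}\leq2|B_{\rho_0}|^{-1}\|u\|_{L^1}$, and \eqref{eq:apriori} follows.
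\end{proof}

\begin{proof}[Proof (of Theorems \ref{thm:main}-a) and \ref{thm:main2})]
Let $\Omega_j$ and $r_0$ be given by Lemma \ref{lem:exhaustion}, and let $d=\operatorname{diam}\Omega$. Fix $\lambda\in[\lambda^*/2,\lambda^*)$.

The function $u_\lambda$ is a bounded supersolution of \eqref{eq:g} with $\Oo=\Omega_j$ and $g=\lambda f$. By Lemma \ref{lem:minimal}, this problem has a stable bounded weak solution $u_{\lambda,j}\leq u_\lambda$. It does not vanish identically, because $f(0)>0$. It belongs to $C^{0,\alpha}(\R^n)$ by Theorem \ref{thm:linear}, because $\alpha<1/2\leq s_0$. So Proposition \ref{prop:apriori} applies, with constants independent of $j$ and $\lambda$.

In particular, $u_{\lambda,j}\geq\frac12\|u_{\lambda,j}\|_{L^\infty}>0$ in a ball of radius $\rho_0$, which must be contained in $\Omega_j$. Let $\Lambda$ be the first Dirichlet eigenvalue of $\LL$ in a ball of radius $\rho_0$. Using a corresponding eigenfunction in \eqref{eq:stable}, we find
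$$\frac{\lambda^*}{2}\,f'\Big(\frac12\|u_{\lambda,j}\|_{L^\infty}\Big)\leq\Lambda.$$
By \eqref{eq:f}, $f'(t)\to+\infty$ as $t\to+\infty$. Thus the functions $u_{\lambda,j}$ are uniformly bounded. By \eqref{eq:apriori}, and by testing the equation with $u_{\lambda,j}$, we get
\begin{equation}\label{eq:uniform}
\|u_{\lambda,j}\|_{C^{0,\alpha}(\R^n)}+\BB(u_{\lambda,j},u_{\lambda,j})\leq C_2,
\end{equation}
with $C_2$ independent of $j$ and $\lambda$.

Along a subsequence $j\to\infty$, the functions $u_{\lambda,j}$ converge uniformly, and weakly in $\XX(\Omega)$. Every $\xi\in C_0^\infty(\Omega)$ is supported in $\Omega_j$ for large $j$, so the limit is a bounded weak solution of \eqref{eq:P}$_\lambda$. It lies below $u_\lambda$, and hence equals $u_\lambda$ by minimality. Therefore $u_\lambda$ satisfies \eqref{eq:uniform}. Letting $\lambda\uparrow\lambda^*$, we conclude that $u^*$ belongs to $C^{0,\alpha}(\R^n)$ and is a bounded weak solution of \eqref{eq:P}$_{\lambda^*}$.
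\end{proof}

\section{Existence of an unbounded extremal solution}\label{sec:singular}

From now on $n\geq10$, $f(t)=e^t$ and $\LL=-\Delta+\e(-\Delta)^s$. A dilation turns problem \eqref{eq:P} in $B_R$ into the same problem in $B_1$, with $(\e,\lambda)$ replaced by $(\e R^{2-2s},\lambda R^2)$. So it is enough to consider $\Omega=B_1$ and $\e$ small. We set
$$\mu=2(n-2),\qquad\beta=1-s,\qquad\rho=\frac{\beta^2}{16\mu}.$$
The condition $n\geq10$ means that $\mu\leq(n-2)^2/4$.

We perturb the singular solution $-2\log|x|$ of $-\Delta u=\mu e^u$. Perturbations of this solution with respect to the domain were studied by D\'avila and Dupaigne \cite{DD}.

\begin{lemma}\label{lem:singular}
There is $\e_0=\e_0(n,s)>0$ with the following property. For $0\leq\e\leq\e_0$ there exist $\lambda_\sharp>0$ and an unbounded nonnegative function $u\in\XX(B_1)$ such that $V:=\lambda_\sharp e^u\in L^2(B_1)$ and
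\begin{align}
\BB(u,\xi)&=\int_{B_1}V\xi\,dx&&\text{for all }\xi\in\XX(B_1),\label{eq:singeq}\\
\BB(\xi,\xi)&>\int_{B_1}V\xi^2\,dx&&\text{for all }\xi\in\XX(B_1)\setminus\{0\}.\label{eq:strict}
\end{align}
\end{lemma}

\begin{proof}
In this proof, $C$ depends only on $n$ and $s$.
\medskip

\textsc{Step 1: a fixed point.}
Let $Y$ be the Banach space of radial functions $\varphi\in C(\overline B_1)$ such that $\|\varphi\|_Y:=\sup|x|^{-\beta}|\varphi(x)|<\infty$. We regard them also as functions of $r=|x|$. For $\varphi\in Y$, set
$$u_\varphi=\big(-2\log|x|+\varphi-\varphi(1)\big)\chi_{B_1}.$$
Let $I$ be the Riesz potential of order $2\beta=2-2s$, so that $(-\Delta)^su_\varphi=-\Delta(Iu_\varphi)$ in the sense of distributions. For $p=n/\beta$ we have $2\beta-n/p=\beta\in(0,1)$. Hence $I$ maps $L^p(B_1)$ continuously into $C^{0,\beta}(\overline B_1)$. It follows that $z_\varphi:=\e\big(Iu_\varphi-Iu_\varphi(0)\big)$ belongs to $Y$, and
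$$\|z_\varphi\|_Y\leq C\e(1+\|\varphi\|_Y),\qquad
\|z_{\varphi_1}-z_{\varphi_2}\|_Y\leq C\e\|\varphi_1-\varphi_2\|_Y.$$

Since $\mu\leq(n-2)^2/4$, there are $\gamma_1,\gamma_2>0$ with $\gamma_1+\gamma_2=n-2$ and $\gamma_1\gamma_2=\mu$. On radial functions,
$$r^2\Delta+\mu=(r\de_r+\gamma_1)(r\de_r+\gamma_2).$$
The operator $S_ih(r)=\int_0^1h(tr)\,t^{\gamma_i-1}\,dt$ is a right inverse of $r\de_r+\gamma_i$, and its norm on $Y$ is at most $1/\gamma_i$. Thus $S=-\mu S_1S_2$ has norm at most $1$. For $h\in Y$, the function $y=Sh$ satisfies
\begin{equation}\label{eq:ode}
-\Delta y=\frac{\mu}{|x|^2}(y+h),\qquad|\nabla y|\leq C\|h\|_Y|x|^{\beta-1}\qquad\text{in }B_1\setminus\{0\}.
\end{equation}
In view of the gradient bound, $y\in H^1(B_1)$ and the equation holds in $\mathcal D'(B_1)$.

Consider the map
$$\Psi(\varphi)=S\big(e^\varphi-1-\varphi-z_\varphi\big)-z_\varphi$$
on the ball $\{\|\varphi\|_Y\leq\rho\}$. There we have $\|\Psi(\varphi)\|_Y\leq\rho^2+C\e$, and $\Psi$ is Lipschitz with constant $2\rho+C\e$. Since $\rho<1/4$, the map $\Psi$ has a fixed point $\varphi$ in this ball if $\e$ is small. Put $u=u_\varphi$, which is unbounded.
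\medskip

\textsc{Step 2: the equation.}
Let $h=e^\varphi-1-\varphi-z_\varphi$ and $y=Sh=\varphi+z_\varphi$. Then $y+h=e^\varphi-1$, and
\begin{equation}\label{eq:uIu}
u+\e Iu=-2\log|x|+y+\text{constant}\qquad\text{in }B_1.
\end{equation}
By \eqref{eq:ode}, in $\mathcal D'(B_1)$ we have
$$\LL u=-\Delta(u+\e Iu)=\frac{\mu\,e^{\varphi}}{|x|^2}=\lambda_\sharp e^u=V,\qquad
\text{where }\lambda_\sharp=\mu e^{\varphi(1)}.$$
Note that $V\in L^2(B_1)$, because $n>4$.

We check that $u\in\XX(B_1)$. Suppose that $u\in H^t(\R^n)$ for some $t\in[0,1)$; this is true for $t=0$. Then $Iu\in H^{t+2\beta}_{\rm loc}(\R^n)$. By \eqref{eq:uIu}, $u\in H^{t'}(B_1)$ for every $t'\leq\min\{1,t+2\beta\}$. Now $u$ is continuous near $\de B_1$ and vanishes on $\de B_1$. Hence its extension by zero belongs to $H^{t'}(\R^n)$, provided $t'\neq1/2$; see \cite[Chapter 1, Section 11]{LM}. After finitely many steps we obtain $u\in H^1(\R^n)$.

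Identity \eqref{eq:singeq} now follows by density, and the maximum principle gives $u\geq0$.
\medskip

\textsc{Step 3: strict stability.}
We use an improved Hardy inequality, as in \cite{BrVa}. Let $\xi\in C_0^\infty(B_1\setminus\{0\})$ and $\omega=|x|^{(n-2)/2}\xi$. An integration by parts and the weighted Hardy inequality give
\begin{align*}
\int\Big(|\nabla\xi|^2-\frac{(n-2)^2}{4|x|^2}\,\xi^2\Big)dx
&=\int|x|^{2-n}|\nabla\omega|^2\,dx\geq\int|x|^{2-n+\beta}|\nabla\omega|^2\,dx\\
&\geq\frac{\beta^2}{4}\int|x|^{\beta-n}\omega^2\,dx=\frac{\beta^2}{4}\int|x|^{\beta-2}\xi^2\,dx.
\end{align*}
By density, the resulting inequality holds for all $\xi\in H_0^1(B_1)$. On the other hand, $e^\varphi\leq1+2\rho|x|^\beta$, and so
$$V\leq\frac{(n-2)^2}{4|x|^2}+\frac{\beta^2}{8}|x|^{\beta-2}.$$
Since $\BB(\xi,\xi)\geq\int|\nabla\xi|^2\,dx$, this proves \eqref{eq:strict}.
\end{proof}

To conclude, we adapt two arguments from the local theory: the comparison with a singular stable solution from \cite{BrVa}, and the concave change of unknown from \cite{BCMR}.

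\begin{proof}[Proof (of Theorem \ref{thm:main}-b))]
Let $\Omega=B_1$ and $\e\leq\e_0$, and let $u,\lambda_\sharp,V$ be as in Lemma \ref{lem:singular}. We first show that $\lambda^*\geq\lambda_\sharp$. For $\vartheta\in(0,1)$, set
$$\Phi(t)=-\log\big(1-\vartheta+\vartheta e^{-t}\big),\qquad t\geq0.$$
This function is concave and increasing, and it is bounded together with its first two derivatives. Moreover, $\Phi(0)=0$ and $\Phi'(t)e^t=\vartheta e^{\Phi(t)}$. By concavity, for $t_1,t_2,\xi_1,\xi_2\geq0$,
$$\big(\Phi(t_1)-\Phi(t_2)\big)(\xi_1-\xi_2)\geq(t_1-t_2)\big(\Phi'(t_1)\xi_1-\Phi'(t_2)\xi_2\big).$$
We use this inequality in the nonlocal part of $\BB$, and $\Phi''\leq0$ in the local part. For every nonnegative $\xi\in C_0^\infty(B_1)$, identity \eqref{eq:singeq} then gives
$$\BB(\Phi(u),\xi)\geq\BB(u,\Phi'(u)\xi)=\vartheta\lambda_\sharp\int_{B_1}e^{\Phi(u)}\xi\,dx.$$
So $\Phi(u)$ is a bounded supersolution of \eqref{eq:P}$_{\vartheta\lambda_\sharp}$. By Lemma \ref{lem:minimal}, $\lambda^*\geq\vartheta\lambda_\sharp$. Letting $\vartheta\to1$, we get $\lambda^*\geq\lambda_\sharp$.

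Suppose now that $u^*$ is bounded. Then it is a bounded weak solution of \eqref{eq:P}$_{\lambda^*}$. The function $\xi=(u-u^*)_+\in\XX(B_1)$ is nonzero, because $u$ is unbounded. By \eqref{eq:plus}, the inequality $\lambda^*\geq\lambda_\sharp$ and the convexity of the exponential,
$$\BB(\xi,\xi)\leq\BB(u-u^*,\xi)\leq\lambda_\sharp\int_{B_1}\big(e^u-e^{u^*}\big)\xi\,dx\leq\int_{B_1}V\xi^2\,dx.$$
This contradicts \eqref{eq:strict}, so $u^*$ is unbounded. For an arbitrary $\e\geq0$, scaling back gives the same conclusion in every ball of radius $R$ with $\e R^{2-2s}\leq\e_0$.
\end{proof}

\end{document}
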